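\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Mod{\operatorname{Mod}}

\title{Path-components of spaces of mappings of surfaces with multiple saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented surface. The path-components of the spaces of Morse mappings from $M$ to $\RR$ and $S^1$ were found by Matveev, Sharko and Maksymenko. We classify the path-components for functions whose saddles have arbitrary prescribed multiplicities. With at least two saddles, such a space is connected unless there is only one minimum and one maximum. In that case a parity invariant may appear, and in each genus $g\ge3$ exactly one critical type has infinitely many components. We obtain similar results for transitive mappings to the circle. The main step concerns marked strata of abelian differentials with at least two zeros: each component remains connected when the real parts of all absolute periods are prescribed.
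\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface of genus $g$, and let $P$ be $\RR$ or $S^1=\RR/\ZZ$. Smooth mappings $M\to P$ fall into strata according to the types of their critical points, and the first question about a stratum is to find its path-components.

For Morse mappings the answer is known. Matveev (see \cite{Ku1}) and Sharko \cite{Sh} for $P=\RR$, and Maksymenko \cite{Ma} for $P=S^1$, showed that the only invariants are the homotopy class and the numbers of minima, saddles and maxima. For functions with degenerate critical points of types $A,D,E$, Kudryavtseva \cite{Ku2,Ku3} constructed finite-dimensional models of the strata. We know of no earlier classification of components in the presence of multiple saddles.

In this paper we give such a classification, for all multiplicities and all genera. The answer differs from the Morse case. For example, functions on a surface of genus $2$ with one minimum, one maximum and two monkey saddles form two components. We also treat mappings to the circle that are transitive in the sense of Calabi \cite{Ca}. Non-transitive mappings, surfaces with boundary and non-orientable surfaces are not considered.

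The link with complex geometry is that $df$ is the real part of an abelian differential. The components of strata of such differentials were found by Kontsevich and Zorich \cite{KZ} and by Boissy \cite{Bo}. However, mappings in a given homotopy class correspond only to a slice of a stratum, on which the real parts of all periods are fixed. Our principal result, Theorem~\ref{th:A}, says that this slice meets every component in a non-empty connected set, as soon as there are two zeros.

The closest results of this kind concern the loci where the complex periods are fixed, in the principal stratum \cite{CDF} or for generic periods \cite{Wi}, and the loci defined by conditions on residues \cite{Le,LW}. Theorem~\ref{th:A} fixes only the real parts. On the other hand, it holds in every stratum with at least two zeros, for every value of the real periods, and over Teichm\"uller space.

\section{Preliminaries}

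\subsection{Critical type}
A critical point of $f:M\to P$ is a \emph{saddle of order} $m\ge1$ if $f=\mathrm{const}+\re w^{m+1}$ in some oriented smooth chart $w$ centred at it. All critical points of our mappings will be saddles or non-degenerate local extrema. The \emph{critical type} of $f$ is
$$K=(\xi,p,r,\mu).$$
Here $\xi=[df]\in H^1(M;\ZZ)$, the numbers $p$ and $r$ count the minima and maxima, and $\mu=(m_1,\dots,m_\ell)$ is the unordered list of orders of the saddles. Put $n=p+r$. By the Poincar\'e--Hopf theorem,
\begin{equation}\label{eq:PH}
m_1+\dots+m_\ell=2g-2+n.
\end{equation}

\subsection{Transitive mappings}
A path is \emph{increasing} if $df>0$ along it. We call $f$ \emph{transitive} if every regular point lies on an increasing closed curve, or on an increasing path from a minimum to a maximum. For $P=\RR$ this always holds, since an increasing path can be prolonged in both directions while avoiding the saddles.

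Let $\cF(K)$ be the space of transitive mappings of type $K$, with the $C^\infty$ topology. Following \cite{Ma}, a path in it is called a \emph{$\Sigma$-homotopy}. We always assume that either $p,r\ge1$ or $p=r=0$.

\subsection{Parity and hyperelliptic mappings}
Let $p=r=1$, and suppose first that all $m_i$ are even. Remove small disks around the two extrema and glue the boundary circles together. The gradient of $f$ gives a vector field with zeros of even index on the resulting surface of genus $g+1$. For a simple closed curve $\gamma$, let $q(\gamma)\in\ZZ/2$ be one plus its winding number with respect to this field. Then $q$ is a quadratic form on homology modulo $2$. Its Arf invariant is the \emph{parity} of $f$. It is constant under $\Sigma$-homotopies.

Now let $\mu=(g,g)$ with $g\ge2$. We call $f$ \emph{hyperelliptic} if it is $\Sigma$-homotopic to a mapping $f'$ with $f'\circ\iota=-f'$, where $\iota$ is a hyperelliptic involution of $M$ exchanging the two saddles of $f'$.

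\begin{MainTh}
Let $K$ satisfy \eqref{eq:PH}, with $p,r\ge1$ and $\ell\ge2$, and with $\xi=0$ if $P=\RR$. Then $\cF(K)$ is non-empty, and its path-components are as follows.
\begin{enumerate}
\item If $p+r\ge3$, there is one component.
\item Let $p=r=1$, and suppose that $g\le2$ or $\mu\ne(g,g)$. If some $m_i$ is odd, there is one component. Otherwise there are two, distinguished by the parity.
\item Let $p=r=1$, $g\ge3$ and $\mu=(g,g)$. The hyperelliptic mappings form infinitely many components, one for each isotopy class of $\iota$. The other mappings form one component if $g$ is odd, and two, distinguished by the parity, if $g$ is even.
\end{enumerate}
\end{MainTh}

The condition $\ell\ge2$ is needed. If a function has a single saddle, then by Lemma~\ref{lm:local} a $\Sigma$-homotopy moves its critical level by an isotopy. For $g\ge1$ this gives infinitely many components.

\subsection{Marked strata}
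Fix disjoint finite sets $Z=\{z_1,\dots,z_\ell\}$, $\Pi_-$ and $\Pi_+$ in $M$, with $|\Pi_-|=p$ and $|\Pi_+|=r$. Put $\Pi=\Pi_-\cup\Pi_+$. A simple pole of a differential is a \emph{source} if its residue has positive real part, and a \emph{sink} if this real part is negative.

Consider complex structures on $M$ together with a meromorphic differential $\omega$ having a zero of order $m_i$ at $z_i$, sources at $\Pi_-$, sinks at $\Pi_+$, and no other zeros or poles. Let $\cH$ be the space of these, up to isotopy fixing $Z\cup\Pi$. It is a complex manifold, and the periods $[\omega]\in H^1(M\setminus\Pi,Z;\CC)$ are local coordinates on it. We regard each $\omega$ as a translation surface. For $\cX\subset\cH$ and $\xi\in H^1(M\setminus\Pi;\RR)$ put
$$\cX_\xi=\{\omega\in\cX:\ [\re\omega]=\xi\}.$$

\begin{thm}\label{th:A}
Let $\ell\ge2$, let $\cX$ be a connected component of $\cH$, and let $\xi\in H^1(M\setminus\Pi;\RR)$. If $\Pi=\varnothing$, assume that $\xi\ne0$. Then $\cX_\xi$ is non-empty and path-connected.
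\end{thm}

Let $\Mod(M)$ be the orientation preserving mapping class group. The mapping classes of $(M,Z,\Pi_-,\Pi_+)$ that respect the orientation and the orders $m_i$ act on $\cH$. We denote the quotient by $\cZ$, and the subgroup of classes that become trivial in $\Mod(M)$ by $\cB$.

Theorem~\ref{th:A} also covers mappings without extrema. If $p=r=0$ and $d=\gcd(m_1,\dots,m_\ell)$, then the winding numbers modulo $d$ with respect to the gradient of $f$ define a \emph{$d$-spin structure} on $M$.

\begin{cor}\label{cor:circle}
Let $P=S^1$, $p=r=0$, $\xi\ne0$ and $\ell\ge2$. The path-components of $\cF(K)$ correspond bijectively to those of $\cH/\cB$. If $g\ge5$ and $\mu\ne(g-1,g-1)$, there are exactly $d^{2g}$ of them, distinguished by the $d$-spin structure.
\end{cor}

Write $\Omega(\mu,-k_1,\dots,-k_j)$ for the usual unmarked stratum of differentials with zeros of orders $\mu$ and poles of orders $k_1,\dots,k_j$. We need the following part of Boissy's classification. The parity in it is the one defined above, computed from the horizontal vector field.

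\begin{thm}[\cite{Bo}]\label{th:Bo}
{\rm(a)} For $k\ge2$ the stratum $\Omega(\mu,-1,-k)$ is connected.

{\rm(b)} The stratum $\Omega(\mu,-1,-1)$ is connected if $g=1$. For $g\ge2$ it has one hyperelliptic component if $\mu=(2g)$ or $(g,g)$, and none otherwise. For $g=2$ there is exactly one non-hyperelliptic component, and if the hyperelliptic one exists, the two have opposite parities. For $g\ge3$ there is one non-hyperelliptic component if some $m_i$ is odd. Otherwise there are two, of opposite parities.
\end{thm}

\subsection{Plan of the proof and structure of the paper}
In Section~\ref{s:red} we identify the components of $\cF(K)$ with those of $\cH_\xi/\cB$.

In Section~\ref{s:strips} we divide $\cH$, for $\Pi\ne\varnothing$, into convex chambers separated by walls. A wall can be crossed inside $\cH_\xi$ if its horizontal saddle connection joins two different zeros. In Section~\ref{s:loops} we use a second zero to go around all the other walls. This proves Theorem~\ref{th:A} when there are poles. In Section~\ref{s:hol} we deduce the holomorphic case by cutting along cylinders.

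In Section~\ref{s:unmarked} we find the components of $\cZ$, and in Section~\ref{s:adm} the mapping classes that preserve a component. Section~\ref{s:proof} completes the proof.

\section{Reduction of the problem}\label{s:red}

\begin{lem}\label{lm:local}
Let $f'$ be close to $f$ and have the same critical type. Then there is a diffeomorphism $h$, close to the identity, such that $d(f'\circ h)=df$ on a fixed neighbourhood of the critical points of $f$.
\end{lem}

\begin{proof}
The gradient has index $-m$ at a saddle of order $m$ and index $1$ at an extremum. So $f'$ has a critical point near each critical point of $f$. By counting it has exactly one, which is therefore of the same kind.

These germs are finitely determined. The orbit of a jet under changes of coordinates is a submanifold, over which the action has local sections. Hence a small change of coordinates makes the jets of $df'$ and $df$ agree to high order. The homotopy proof of the finite determinacy theorem \cite[\S6]{AGV} gives a further small change that makes the two forms equal on a fixed neighbourhood.
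\end{proof}

\begin{prop}\label{pr:red}
There is a natural bijection $\pi_0\cF(K)\cong\pi_0(\cH_\xi)/\cB$.
\end{prop}

\begin{proof}
Let $f\in\cF(K)$. Move its critical points to $Z\cup\Pi$ by an isotopy; two choices differ by an element of $\cB$. Let $W$ be the complement of small disks around the extrema, bounded by level curves. Call a closed form $\beta$ on $W$ \emph{conjugate} to $f$ if $df\wedge\beta>0$ outside $Z$.

Conjugate forms exist, by Calabi's argument \cite{Ca}. Start with an exact form equal to $d\im w^{m+1}$ near each saddle. Along any increasing curve that is closed or has its ends on $\partial W$, there is a closed form $\delta$, supported near the curve, with $df\wedge\delta\ge0$ everywhere and $df\wedge\delta>0$ on the curve. By transitivity and compactness, adding large multiples of finitely many such forms gives a conjugate form.

For any conjugate form, a primitive of $df+i\beta$ is a local diffeomorphism outside $Z$, and a branched covering of degree $m+1$ near a saddle of order $m$. So it defines a translation structure on $W$. Attaching half-infinite cylinders to $\partial W$, we get a point of $\cH_\xi$. The conjugate forms make up a convex set, so the component of this point depends only on $f$. By Lemma~\ref{lm:local} it is locally constant in $f$.

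Conversely, let $\omega\in\cH_\xi$. Since $\xi$ comes from $M$, the residues are real, and $\int\re\omega=\mathrm{const}+\rho\log|w|$ near each pole. Near $w=0$ replace $\log|w|$ by a smooth function of $|w|^2$ with positive derivative. This gives a mapping of type $K$. It is transitive: a straight line through a given regular point, in a generic direction close to the horizontal one, runs from a source to a sink if $\Pi\ne\varnothing$. If $\Pi=\varnothing$, it is recurrent and can be closed up. The construction can be made continuously along a path in $\cH_\xi$.

The two constructions are mutually inverse on components. Indeed, start with $f$ and a conjugate form equal to $d\im w^{m+1}$ near the saddles. We recover $f|_W$ up to an isotopy and an additive constant. On each remaining disk, two functions with a single non-degenerate extremum that agree near the boundary are joined by a path of such functions.
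\end{proof}

\section{Cutting along horizontal separatrices}\label{s:strips}

We orient the horizontal leaves of $\omega$ so that $\re\omega>0$. A zero of order $m$ has $2m+2$ horizontal separatrices, alternately incoming and outgoing. A separatrix \emph{escapes} if it tends to a pole.

We use the following standard description, see \cite{St} or \cite[\S3]{BS}. Suppose that $\omega$ has zeros and poles, and that its simple poles are sources or sinks. Then the escaping separatrices and the horizontal saddle connections cut the surface into finitely many pieces of three kinds:
\begin{itemize}
\item infinite horizontal strips;
\item half-planes, $2k-2$ of them at each pole of order $k\ge2$;
\item invariant domains of finite area, bounded by saddle connections.
\end{itemize}
Suppose that there are no horizontal saddle connections. Then each side of a strip contains one zero, so each strip is crossed by one saddle connection. These connections form a basis of the relative homology group, and their periods can be arbitrary points of the upper half-plane.

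In this section and the next, $\Pi\ne\varnothing$ and $\omega\in\cH$. Thus there are no half-planes. A side of a strip consists of an escaping incoming separatrix, a chain $e_1,\dots,e_t$ of saddle connections with $t\ge0$, and an escaping outgoing separatrix. The \emph{core} of $\omega$ is the union of the horizontal saddle connections and the domains of finite area.

\subsection{Chambers and walls}
Let $\nu(\omega)$ be the number of separatrices that do not escape. Escaping is an open condition, so the sets $\{\nu\le j\}$ are open. If $\nu>0$, then some side of a strip contains a saddle connection, and so $\nu\ge2$.

A \emph{chamber} is a component of $\{\nu=0\}$. In period coordinates it is a product of upper half-planes.

A \emph{wall} is a component of $\{\nu=2\}$. On a wall there is exactly one horizontal saddle connection $E$. There is no domain of finite area, since the boundary of such a domain has period zero. In each strip, join the first zeros of its two sides by a saddle connection. These connections and $E$ form a basis. In the corresponding coordinates the wall is the product of upper half-planes and of the ray $\omega(E)>0$.

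The next lemma and its proof are modelled on the argument of Bridgeland and Smith \cite[\S5]{BS} for quadratic differentials with simple zeros.

\begin{lem}\label{lm:walls}
For every component $\cX$ of $\cH$, the set $\cX\cap\{\nu\le2\}$ is connected.
\end{lem}

\begin{proof}
We use downward induction on $j\ge3$. Assume that $O=\cX\cap\{\nu\le j\}$ is connected, and let $Y=O\cap\{\nu=j\}$. This set is closed in $O$. We must show that $O\setminus Y$ is connected.

\emph{Step 1: the local form of $Y$.} Let $\omega\in Y$, let $\omega'$ be close to $\omega$, and put $y=\im\omega'$. We claim that $\omega'\in Y$ if and only if, for the lower side of every strip of $\omega$,
\begin{equation}\label{eq:cone}
y(e_1+\dots+e_t)=0,\qquad y(e_1+\dots+e_i)\le0\quad(0<i<t),
\end{equation}
and the same holds with $\ge$ for every upper side.

If these conditions hold, the strips persist between the same escaping separatrices. They contain all the other leaves near the poles, so no new separatrix escapes. If \eqref{eq:cone} fails on a lower side, then the maximal height on its chain is not attained at both ends. So either the first highest vertex is not the initial one, or the last highest vertex is not the final one. That vertex has a new separatrix, which escapes along the strip. Upper sides are symmetric.

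Thus $Y$ is locally a closed convex cone contained in a real hyperplane. Call $\omega$ \emph{flat} if this cone is the whole hyperplane. Near a point that is not flat, the complement of $Y$ is connected.

If the core of $\omega$ has zero area, then $\omega$ is not flat. Indeed, the core then consists of at least two saddle connections, each lying on a side of a strip. They are linearly independent in $H_1(M\setminus\Pi,Z)$, because every component of their complement contains a pole. By \eqref{eq:cone}, a linear subspace of the cone vanishes on all of them, so it has codimension at least $2$.

\emph{Step 2: every component of $Y$ contains a point that is not flat.} By Step 1, a small change of the real parts of the periods keeps $\omega$ in $Y$. So we may assume that there are no vertical saddle connections. The surface is then a union of vertical strips, with one zero on each side. The core meets each of them in finitely many horizontal rectangles of full width.

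Multiply the heights of these rectangles by $t$, and let $t$ decrease from $1$ to $0$. The vertical strips keep their widths and their gluing pattern, so we stay in the stratum, also for $t=0$. The horizontal strips are unchanged. Hence so are $\nu$ and the real parts of the residues. At $t=0$ the core has zero area.

\emph{Step 3.} Let $A\ne B$ be components of $O\setminus Y$. By Step 1 the closed set $\bar A\cap\bar B$ consists of flat points and is open in $Y$. By Step 2 it is empty. So the closures of the components of $O\setminus Y$ are disjoint. They form a locally finite cover of the connected set $O$, hence there is only one component.
\end{proof}

\section{Elimination of loops}\label{s:loops}

Call a wall \emph{ordinary} if its saddle connection joins two different zeros.

\begin{lem}\label{lm:bypass}
Let $\ell\ge2$. The two chambers adjacent to any wall can be joined by a path in $\{\nu\le2\}$ that crosses only ordinary walls.
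\end{lem}

\begin{proof}
Suppose that the saddle connection $E$ of the wall is a loop at a zero $z$.

\emph{Step 1: bringing a second zero close to $z$.} Each side of a strip passes through only one point of $Z$. As the surface is connected, some strip has $z$ on one side and a zero $z'\ne z$ on the other. Let $m$ and $m'$ be their orders. Let $s$ be the saddle connection across this strip, from the first occurrence of $z$ on its side to $z'$.

The two sides of this strip have different incoming separatrices and different outgoing ones. So its source and its sink both meet other strips. Moving in the wall, let the period of $s$ tend to $0$. In the limit the strip disappears. We get a surface $\bar\omega$, glued from the other strips, on which $z$ and $z'$ have merged into a zero $\bar z$ of order $m+m'$. Its core is the loop $E$.

Number the $L=2(m+m'+1)$ horizontal directions at $\bar z$ cyclically, so that $E$ leaves along direction $0$ and returns along direction $a$. A loop with angle $\pi$ on one side would bound a horizontal cylinder. Therefore
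\begin{equation}\label{eq:a}
3\le a\le L-3.
\end{equation}

\emph{Step 2: a two-parameter family.} Fix a small $\delta>0$, and then a point of the wall with $|s|\ll\delta$. For $|u|\le\delta$, add $iu$ to the period of $E$. The segment $s$ lies in a small disk $B$, which the developing map presents as a branched cover of a round disk of radius $|s|$. A collar of $\partial B$ is rotationally symmetric. So we can cut out $B$, turn it through an angle $\varphi$, and glue it back; this is the local splitting of a zero from \cite{KZ,EMZ}. Denote the result by $\omega(u,\varphi)$.

Suppose that $s$ is not horizontal. Two of the $L$ directions are the ends of the thin strip between $z$ and $z'$. Each of them carries one separatrix of $z$ and one of $z'$, and we call them \emph{double}. On one side of them lie $2m$ directions that carry a single separatrix of $z$. On the other side lie $2m'$ directions that carry a single separatrix of $z'$. Increasing $\varphi$ by $\pi$ shifts this pattern by one step.

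The separatrices of the other zeros escape. So do the separatrices that leave $B$ in directions other than $0$ and $a$, since they stay close to escaping separatrices of $\bar\omega$. By \eqref{eq:a}, a separatrix that follows $E$ and misses the zeros continues in an escaping direction. Hence any horizontal saddle connection other than $s$ leaves $B$ along direction $0$ and returns along direction $a$.

\emph{Step 3: the path.} We examine three kinds of segments in the $(u,\varphi)$-plane.

(i) Let $\varphi=0$. By the choice of $s$, the incoming double direction is an escaping one. So direction $a$ carries just one separatrix, that of $z$. It comes from $z$ only for $u=0$, which is the given wall. It comes from $z'$ for at most one value of $u$, and this is an ordinary wall.

(ii) Let $u=\pm\delta$. The separatrices that follow $E$ now miss $B$. As $\varphi$ varies, we meet a wall only when $s$ is horizontal, and these walls are ordinary.

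(iii) Put $j=\max(1,a-2m)$. By \eqref{eq:a},
$$0<j<a<j+2m+1<L.$$
Choose $\varphi_0\in\pi\ZZ$ so that $j$ and $j+2m+1$ are double and the directions between them belong to $z$. For $\varphi=\varphi_0$, direction $0$ carries only a separatrix of $z'$, and direction $a$ only a separatrix of $z$. So as $u$ varies we meet only an ordinary wall.

Start at $\varphi=0$ with small $u>0$. Increase $u$ to $\delta$, turn to $\varphi_0$, decrease $u$ to $-\delta$, turn back to $\varphi=0$, and increase $u$ almost to $0$. This is the required path.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A} for $\Pi\ne\varnothing$}
In a chamber the real parts of the periods are unrestricted. So each chamber of $\cX$ meets $\cX_\xi$ in a non-empty convex set. A small generic change of the imaginary parts moves any point of $\cX_\xi$ into a chamber.

On an ordinary wall the only restriction on the real parts is $\re\omega(E)>0$. Since the ends of $E$ are different, $\xi$ extends to a relative class that is positive on $E$. So the wall meets $\cX_\xi$. Varying $\im\omega(E)$ at such a point, we join the two adjacent chambers inside $\cX_\xi$. It remains to apply Lemmas~\ref{lm:walls} and~\ref{lm:bypass}. \qed

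\section{Proof of Theorem~\ref{th:A} for holomorphic differentials}\label{s:hol}

Now let $\Pi=\varnothing$ and $\xi\ne0$. A \emph{transversal} of $\omega$ is an oriented simple closed curve $c\subset M\setminus Z$ along which $\re\omega>0$. It is \emph{positive} if $\xi(c)>0$. Two pairs $(\omega,c)$, with $\omega\in\cX$ and $c$ a positive transversal, are \emph{equivalent} if they are joined by a path of such pairs.

Two operations leave $\re\omega$ unchanged. The first is \emph{shearing}, $\omega\mapsto\omega+it\re\omega$. The second is \emph{grafting} along $c$: cut along $c$ and insert the band swept out by translating $c$ vertically through a distance $t$. For large $t$ this band contains a closed geodesic, isotopic to $c$ through transversals. So after grafting and shearing we may assume that $c$ is a closed geodesic with $\im\omega(c)>0$. This can be done simultaneously for a compact family of pairs.

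If we then cut along $c$ and attach two half-infinite cylinders, we get a differential with one source and one sink. We call this \emph{opening} $c$.

\begin{lem}\label{lm:cusp}
{\rm(a)} Let $c_1,c_2$ be disjoint positive transversals of $\omega$, possibly parallel. Then $\omega$ can be deformed into $\cX_\xi$ while both curves remain transversals.

{\rm(b)} If $(\omega_0,c_0)$ and $(\omega_1,c_1)$ are equivalent and $\omega_0,\omega_1\in\cX_\xi$, then $\omega_0$ and $\omega_1$ lie in the same component of $\cX_\xi$.
\end{lem}

\begin{proof}
(a) Make both curves closed geodesics as above. If they lie in the same cylinder, keep only one of them. Perturb $\omega$ so that it has no horizontal saddle connections, and open the curves. The resulting surface, possibly disconnected, is a union of strips.

Change the real parts of the periods of the strips linearly, so that the real class moves along the segment from the restriction of $[\re\omega]$ to the restriction of $\xi$. The two copies of each $c_j$ keep equal periods, with positive real part. So we can reglue continuously. At the end $[\re\omega]-\xi$ vanishes on $M\setminus(c_1\cup c_2)$, hence it is a combination of the classes dual to the $c_j$. After enough grafting, we cancel it by a horizontal shift across each cylinder.

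(b) Graft and shear the whole path of pairs, and open the curve $c$. It is non-separating, because $\xi(c)\ne0$. We get a path in a marked stratum $\cH'$ of genus $g-1$, with the same zeros, one source and one sink. Its ends lie in $\cH'_{\xi'}$, where $\xi'=\xi|_{M\setminus c}$. By Section~\ref{s:loops} they are joined by a path in $\cH'_{\xi'}$.

Fix a curve $b$ meeting $c$ once. The ways to reglue $\omega'\in\cH'_{\xi'}$ into a marked surface are parametrized by the period of $b$. This period ranges over an open half-plane whose boundary is parallel to $\omega'(c)$. As $\re\omega'(c)=\xi(c)\neq0$, the condition $\re\omega(b)=\xi(b)$ cuts out a half-line. So the path lifts to a path in $\cX_\xi$ with the given ends.
\end{proof}

Thus each equivalence class of pairs determines a component $\kappa(\omega,c)$ of $\cX_\xi$. If $\omega\in\cX_\xi$, it is the component containing $\omega$.

\begin{lem}\label{lm:once}
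If positive transversals $c,d$ of $\omega$ are disjoint or cross exactly once, then $\kappa(\omega,c)=\kappa(\omega,d)$.
\end{lem}

\begin{proof}
For disjoint curves this follows from Lemma~\ref{lm:cusp}(a). So let $d$ cross $c$ once, from right to left.

\emph{Step 1: straightening both curves.} Choose $\varepsilon>0$ so small that $v=\varepsilon+i$ points to the left of every tangent vector of $c$, and $u=\varepsilon-i$ points to the right of every tangent vector of $d$. Cut along $c\cup d$. Insert the band swept out by translating $c$ by $tv$, the band swept out by translating $d$ by $tu$, and, at the crossing, the parallelogram spanned by $tu$ and $tv$.

The middle curves of the two resulting annuli are transversals. The widths of these annuli grow linearly in $t$, while their boundaries stay within bounded distance of straight lines. So for large $t$ we may take $c$ and $d$ to be closed geodesics.

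\emph{Step 2: splitting off a torus.} The surface cut along these geodesics is bounded by a Euclidean parallelogram. Attach to it the exterior of that parallelogram in $\CC$. We get a differential $\eta_0$ of genus $g-1$ with one double pole.

Outside a compact part, any such differential $\eta$ is $(\CC\setminus D,dw)$ for a compact convex set $D$. If $D$ embeds in a flat torus $T$, we can replace it by that compact part and obtain a surface $T\#\eta$. We use tori marked by classes $c,d$ whose periods have positive real parts. These form a contractible set, so $T\#\eta$ inherits a marking by continuity. After shrinking $\eta_0$ slightly, our surface has this form.

Perturb $\eta_0$ so that it has no horizontal saddle connections, and change the real parts of the periods of its strips. This joins $\eta_0$ to a differential $\eta_1$ whose real class is the restriction of $\xi$. From now on $\eta$ ranges over this path and its images under positive diagonal matrices.

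Let $e=ac+bd$ with coprime $a,b\ge0$. If $D$ misses a closed geodesic of class $e$ in $T$, then that geodesic is a positive transversal of $T\#\eta$. For fixed $e$ all such pairs are equivalent, since we can first shrink $\eta$ homothetically and then move $T$ and $\eta$ freely. Denote the corresponding component of $\cX_\xi$ by $\kappa_e$. We must show that $\kappa_c=\kappa_d$.

\emph{Step 3: varying the slope.} For $\theta\in[0,1]$ let $T_\theta$ have the periods $\xi(c)-i\theta$ on $c$ and $\xi(d)+i(1-\theta)$ on $d$. The class $e$ is horizontal exactly for $\theta=\theta_e=b/(a+b)$, and then it has length $\xi(e)$.

Let $\lambda$ be the horizontal width of the set $D$ for $\eta_1$, and let $S$ be the finite set of those $\theta_e$ with $\xi(e)\le\lambda$. For $\theta\notin S$, a horizontal segment of length $\lambda$ embeds in $T_\theta$. So after compressing $\eta_1$ vertically we can form $T_\theta\#\eta_1$, and this surface lies in $\cX_\xi$. Its component $k(\theta)$ does not depend on the compression, provided it is strong enough. The function $k$ is locally constant on $[0,1]\setminus S$.

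Let $\theta\ne\theta_e$ be close to $\theta_e$. The horizontal segment is then almost parallel to $e$, so it misses a closed geodesic of class $e$. Hence $k(\theta)=\kappa_e$. In particular $k$ takes the same value on both sides of each point of $S$, so it is constant. It equals $\kappa_c$ near $0$ and $\kappa_d$ near $1$.
\end{proof}

\begin{lem}\label{lm:all}
The component $\kappa(\omega,c)$ does not depend on the positive transversal $c$ of $\omega$.
\end{lem}

\begin{proof}
We use the familiar bicorn surgery, see e.g.\ \cite{PS}. Let $c,c'$ be positive transversals in general position, with $N$ intersection points. We argue by induction on $N$. By Lemma~\ref{lm:once} we may assume $N\ge2$.

The intersection points cut $c'$ into $N$ arcs. Close up each arc by following $c$ in its positive direction. After smoothing the corners we get transversals $d_1,\dots,d_N$, and $\sum[d_j]=[c']+k[c]$ for some $k\ge0$. So some $d_j$ is positive.

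Push this $d_j$ slightly off $c\cup c'$. It then meets $c$ at most once. It meets $c'$ at most $N-2$ times along its arc in $c$, and at most once along its arc in $c'$. The induction hypothesis applies to both pairs.
\end{proof}

\subsection{End of the proof}
The function $A(\omega)=\int_M\xi\wedge\omega$ is complex linear and non-zero in period coordinates. So $\cX\cap\{A\ne0\}$ is connected. By scaling, this set is the product of $\CC^*$ and $\cX\cap\{A=1\}$. Therefore $\cX^+=\cX\cap\{\im A>0\}$ is non-empty and connected. It contains $\cX_\xi$, where $\im A$ is the area.

Every $\omega\in\cX^+$ has a positive transversal. Indeed, keep the form $\re\omega$ fixed and perturb $\im\omega$ so that its relative periods are rational. The surface splits into horizontal cylinders with cores $c_j$ and heights $h_j$, and $\sum h_j\xi(c_j)=\im A>0$.

By Lemma~\ref{lm:all} we get a function $\kappa:\cX^+\to\pi_0\cX_\xi$. It is locally constant, because transversals persist under small deformations. So it is constant. On $\cX_\xi$ it sends each point to its own component. Hence $\cX_\xi$ has exactly one component. \qed

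\section{Classification up to diffeomorphism}\label{s:unmarked}

From now on $p,r\ge1$. We compare $\cZ$ with the strata of Theorem~\ref{th:Bo}, in which the signs of the residues are not restricted.

Suppose that $\omega$ has no horizontal saddle connections. Its poles and strips are the vertices and edges of a connected graph in $M$, with one zero in each face. The degree of a source is the number of separatrices that come from it. If $g=0$ and there is one zero, this graph is a plane tree.

Let $\cS(p,r)$ be the space of differentials on the sphere with $p$ sources, $r$ sinks and a single zero of order $n-2$, together with a chosen incoming separatrix. For $n=2$ the zero is a marked regular point. It is equivalent to choose an outgoing separatrix.

\begin{lem}\label{lm:tree}
The space $\cS(p,r)$ is connected.
\end{lem}

\begin{proof}
We use induction on $p$. For $p=1$ the tree is a star, and all choices of the separatrix are equivalent. So there is a single chamber, and it is dense.

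Let $p\ge2$, and take a chamber. Let $x$ be the source of the chosen separatrix, and suppose that $\deg x\ge2$. Some strip joins $x$ to a sink $y$ with $\deg y\ge2$. Let the height of this strip tend to $0$, keeping the zeros on its two sides at a positive horizontal distance. We reach a wall, on which the incoming separatrix of the zero lying further to the right is a saddle connection. We can arrange that this is not the chosen separatrix.

After we cross the wall, that separatrix comes from the source of a neighbouring strip at $y$. This source is not $x$, because the graph is a tree. The other incoming separatrices persist. So $\deg x$ has dropped by one. Repeating this, we reach a chamber in which the chosen separatrix comes from a source of degree $1$.

Now let $\sigma\in\cS(p-1,r)$ be given with a chosen outgoing separatrix. Let $w$ be a coordinate on the sphere that vanishes at the zero, and let $a$ be a point of this separatrix close to $0$. Then $\frac{w}{w-a}\,\sigma$ has a new source at $a$. After rescaling, it is close near $0$ to $w^{n-2}dw/(w-1)$, so the leaves from $a$ follow the old separatrix. We choose the incoming separatrix that comes from $a$.

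If $\sigma$ lies in a chamber, the new tree is therefore the old one with a source of degree $1$ attached at the chosen corner. All the chambers reached above arise in this way. The construction is continuous along paths in $\cS(p-1,r)$, and this space is connected.
\end{proof}

\subsection{Closing a pole}
Let $\eta$ have a pole of order $k\ge2$. Its $2k-2$ half-planes are cyclically ordered. Choose a non-crossing pairing of them, truncate each along a distant horizontal line, and glue the paired lines by translations. The pole is replaced by $k$ simple poles, joined by the new strips into a plane tree. The pairing determines which of them are sources and which are sinks. We call the result a \emph{closing} of $\eta$. Closings can be made continuously along a path of differentials.

Conversely, let $\omega\in\cZ$ have no horizontal saddle connections. Choose a spanning tree of its graph, cut along a leaf in each strip of this tree, and attach half-planes. This presents $\omega$ as a closing of some $\eta\in\Omega(\mu,-n)$.

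\begin{prop}\label{pr:unmarked}
If $n\ge3$, then $\cZ$ is connected. If $n=2$, then the inclusion $\cZ\subset\Omega(\mu,-1,-1)$ is a bijection on components.
\end{prop}

\begin{proof}
Let $n=2$. Normalize a path in the stratum by dividing by the residue at a continuously chosen pole. This shows that if $\omega_0,\omega_1\in\cZ$ lie in one component of the stratum, then $\omega_0$ is joined in $\cZ$ to $\omega_1$ or to $-\omega_1$. But if $\omega$ is a closing of $\eta$, then closings of $e^{it}\eta$, $0\le t\le\pi$, join $\omega$ to $-\omega$. Since $\cZ$ is dense in the stratum, the claim follows.

Let $n\ge3$. Replacing $\omega$ by $-\omega$ if necessary, we may assume $p\ge2$.

Take $\eta\in\Omega(\mu,-n)$. Its pole has no residue, so a neighbourhood of the pole is the exterior of a disk in the cone of angle $2\pi(n-1)$. Hence we can insert a small copy of $\eta$ at the zero of any $\sigma\in\cS(p,r)$, using the chosen separatrix to match the directions. If $\sigma$ lies in a chamber, we get a closing of this copy, and every pairing with $p$ sources occurs. By Lemma~\ref{lm:tree}, all closings of $\eta$ with $p$ sources lie in one component $[\eta]$ of $\cZ$. Every component has this form.

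Let $R$ be the part of $\Omega(\mu,-1,-(n-1))$ where the simple pole is a source. It is connected, by Theorem~\ref{th:Bo}(a) and the action of $\CC^*$. Closing $\eta'\in R$ by a pairing with $p-1$ sources gives a point of $\cZ$.

The component of this point does not depend on the pairing. Indeed, cut $\eta'$ along a leaf from the source to the other pole and attach two half-planes. This gives some $\eta\in\Omega(\mu,-n)$, and each closing of $\eta'$ is a closing of $\eta$. Since $R$ is connected, the component does not depend on $\eta'$ either.

Finally, take any $\eta\in\Omega(\mu,-n)$. As $p\ge2$, there is a pairing with $p$ sources whose tree has a source of degree $1$. Gluing first only the corresponding two adjacent half-planes gives an element of $R$. So $[\eta]$ is the component just found.
\end{proof}

\section{Admissible diffeomorphisms}\label{s:adm}

As in \cite{Ma}, call an element of $\Mod(M)$ \emph{admissible} for a component of $\cH/\cB$ if it preserves that component. The admissible classes are the monodromies of loops in $\cZ$. Call a component of $\cZ$ \emph{full} if all classes are admissible. Exactly one component of $\cH/\cB$ lies over a full component.

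\begin{lem}\label{lm:full}
Let $g\ge1$ and $m=m_1+\dots+m_\ell$. Let $\sigma$ be a differential of genus $g-1$ with $p$ sources, $r$ sinks and a single zero $z$ of order $m-2$ (a marked point if $m=2$). Then $\cZ$ has a full component. If $n=2$ and all $m_i$ are even, it has a full component with the parity of $\sigma$.
\end{lem}

\begin{proof}
\emph{Step 1: attaching a handle.} We use a simple case of plumbing, cf.\ \cite{BCGGM}. Consider on the sphere
$$\eta=\pm\,w^{-2}\prod_{j=1}^{\ell}(w-j)^{m_j}\,dw .$$
It has poles of orders $2$ at $0$ and $m$ at $\infty$. The negative real axis is a horizontal leaf, and we choose the sign so that it runs from $0$ to $\infty$.

Near its pole of order $k$ we can write $\eta=(\zeta^{k-2}+\rho/\zeta)\,d\zeta$ with $|\zeta|$ large. The two numbers $\rho$ are opposite. Let $x\ne z$ be a regular point of the surface $M'$ of $\sigma$. In suitable coordinates $\sigma=t^{k-2}dt$, with $k=2$ near $x$ and $k=m$ near $z$. Choose a smooth closed complex form $\theta$ on $M'\setminus\{x,z\}$ that equals $\rho\,dt/t$ near these two points and vanishes near the poles.

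Identify annuli by $t=\varepsilon^{1/(k-1)}\zeta$, joining $0$ to $x$ and $\infty$ to $z$. The forms $\sigma+\varepsilon\theta$ and $\varepsilon\eta$ agree there. For small $\varepsilon>0$ they define a translation surface $\omega\in\cZ$. The choices of $\theta$ form a convex set, so the construction can be made continuously as $x$ runs along a loop. Let $c\subset M$ be the neck at $x$.

\emph{Step 2: one admissible twist.} The negative real axis leaves the sphere along an outgoing separatrix of $z$. Put $x$ on this separatrix, close to $z$. For small $\varepsilon$, the axis and the segment from $z$ to $x$ join to form a transversal $b$, which meets $c$ once. Graft along $b$ to get a cylinder, and twist that cylinder through a full turn. This shows that the Dehn twist $T_b$ is admissible.

\emph{Step 3: moving the foot of the handle.} Moving $x$ along a loop that avoids $z$ and the poles gives a loop in $\cZ$. Its monodromy pushes the foot of the handle along the loop, framed by the horizontal field of $\sigma$. This field has index $1$ at a pole. So a small loop around a pole gives the fibre class of the unit tangent bundle of $M'\setminus z$, and the framed loops generate the fundamental group of this bundle. Hence all pushes of the foot are admissible, including $T_c$.

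These pushes act transitively on the isotopy classes of curves meeting $c$ once. Indeed, such a curve is determined up to powers of $T_c$ by an arc from $x$ to $z$, and pushing $x$ along the arc makes it short. So $T_{b'}$ is admissible for every curve $b'$ that meets $c$ once.

Let $\gamma$ be a curve disjoint from $c$ such that $M\setminus(c\cup\gamma)$ is connected. Choose $b'$ meeting each of them once. Then $T_{b'}(\gamma)$ meets $c$ once, so $T_{b'}T_\gamma T_{b'}^{-1}$ is admissible, and therefore so is $T_\gamma$. We have obtained all the Humphries generators of $\Mod(M)$, with $c$ at the end of their chain; see \cite[Ch.~4]{FM}.

\emph{Step 4: the parity.} The homology gains the orthogonal summand spanned by $b$ and $c$, and the winding numbers of the old curves are unchanged. The curve $c$ surrounds a regular point of $\sigma$, so $q(c)=0$. Hence the new summand does not change the Arf invariant.
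\end{proof}

Step 1 also works for $\ell=1$. Starting from $\cS(p,r)$, it shows by induction on the genus that a differential $\sigma$ as in the lemma always exists.

\begin{lem}\label{lm:hyp}
Let $n=2$, $g\ge2$ and $\mu=(g,g)$. The components of $\cH/\cB$ over the hyperelliptic component of $\cZ$ correspond bijectively to the isotopy classes of hyperelliptic involutions of $M$.
\end{lem}

\begin{proof}
The hyperelliptic component consists of multiples of the differentials
$$\frac{(x-a)^g\,dx}{(x-b)\,y}\qquad\text{on the curves}\qquad y^2=\prod_{j=1}^{2g+2}(x-x_j),$$
where $a,b,x_1,\dots,x_{2g+2}$ are distinct. Each curve has a unique hyperelliptic involution $\iota$, whose isotopy class is constant on a component of $\cH/\cB$. So admissible classes commute with $\iota$.

Exchange two of the points $x_j$ along an arc that avoids $a$, $b$ and the other points. This gives a loop in $\cZ$ whose monodromy is the Dehn twist about the preimage of the arc. By the Birman--Hilden theorem \cite[\S9.4]{FM}, these twists generate the centralizer of $\iota$. As all hyperelliptic involutions are conjugate, the lemma follows.
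\end{proof}

\section{Proof of Main Theorem}\label{s:proof}

By Proposition~\ref{pr:red} and Theorem~\ref{th:A},
\begin{equation}\label{eq:main}
\pi_0\cF(K)\cong\pi_0(\cH_\xi)/\cB\cong\pi_0(\cH/\cB).
\end{equation}
The space $\cZ$ is non-empty. For $g\ge1$ this follows from Lemma~\ref{lm:full}. For $g=0$ it contains a closing of $\prod_j(w-j)^{m_j}dw$.

The bijection \eqref{eq:main} preserves the parity, because the horizontal field is gradient-like for $f$. It also matches hyperelliptic mappings with hyperelliptic components. Indeed, if $f\circ\iota=-f$ and $\beta$ is conjugate to $f$, then so is $\beta-\iota^*\beta$, and the resulting differential satisfies $\iota^*\omega=-\omega$. Conversely, such a differential gives a mapping with $f\circ\iota=-f$.

\emph{Case $n\ge3$.} By Proposition~\ref{pr:unmarked} the space $\cZ$ is connected. It is full, by Lemma~\ref{lm:full} if $g\ge1$ and trivially if $g=0$. This proves (1).

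\emph{Case $n=2$.} Here $g\ge1$. By Proposition~\ref{pr:unmarked}, the components of $\cZ$ are those listed in Theorem~\ref{th:Bo}(b).

Let $g\ge3$. There are infinitely many isotopy classes of hyperelliptic involutions, so by Lemma~\ref{lm:hyp} a full component is not hyperelliptic. If some $m_i$ is odd, Lemma~\ref{lm:full} shows that the only non-hyperelliptic component is full. If all $m_i$ are even, then by Theorem~\ref{th:Bo}(b) in genus $g-1\ge2$ we can choose $\sigma$ of either parity. So both non-hyperelliptic components are full. Together with Lemma~\ref{lm:hyp}, this proves (3), and (2) for $g\ge3$.

Let $g\le2$. If $\mu\ne(2,2)$, then some $m_i$ is odd, and $\cZ$ is connected and full. If $\mu=(2,2)$, there are two components, of opposite parities. The hyperelliptic one is full by Lemma~\ref{lm:hyp}, since in genus $2$ the hyperelliptic involution is unique up to isotopy. Gluing its two cylinders gives a surface in the hyperelliptic component of $\Omega(2,2)$, which is even. Gluing the cylinders of the genus one differential $\sigma$ gives a surface in $\Omega(2)$, which is odd \cite{KZ}. So Lemma~\ref{lm:full} shows that the other component is full too. This completes the proof of (2). \qed

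\subsection{Proof of Corollary~\ref{cor:circle}}
The bijection \eqref{eq:main} also holds for $p=r=0$ and $\xi\ne0$. In this case $\cH/\cB$ is the stratum of holomorphic differentials over the Teichm\"uller space of $M$. For $\ell\ge2$ and $\mu\ne(g-1,g-1)$ it has no hyperelliptic components \cite{KZ}. Calderon and Salter \cite{CS} proved that for $g\ge5$ its non-hyperelliptic components correspond bijectively to the $d^{2g}$ different $d$-spin structures, through the winding numbers of the horizontal field. This field is gradient-like for $f$. \qed

\end{document}
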